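\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\MON}{\mathrm{MON}}
\newcommand{\yes}{\mathrm{yes}}
\newcommand{\no}{\mathrm{no}}
\newcommand{\CC}{\mathsf C}
\newcommand{\BB}{\mathsf B}

\title{The Three Regimes of Monotonicity Testing\\ from Quantum Examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the number of copies of $\ket{\psi_f}=2^{-n/2}\sum_z\ket{z,f(z)}$ needed to test monotonicity of a Boolean function $f$ is
\[
\Theta\Bigl(\min\Bigl\{\frac n{\eps^3},\ \frac{n^{3/2}}{\eps^2},\ \sqrt{\frac{2^n}{\eps}}\Bigr\}\Bigr)
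\qquad\text{for all }2^{-n}\le\eps\le\tfrac12-\Omega(1).
\]
Naik recently obtained the first two terms and proved them optimal for $2^{-\sqrt n/200}\le\eps\le1/128$. Our lower bound covers the remaining range and shows that quantum examples lose their advantage over classical ones at $\eps=\Theta(n2^{-n/3})$. It also gives the optimal dependence on the error probability, down to $\exp(-2^{\Omega(\sqrt n)})$. The proof uses a partition into much smaller incomparable blocks and a fidelity estimate whose second-order term counts only violated edges.

For union-closedness and $2$-monotonicity, we raise the known $\Omega(n^2)$ lower bound to $2^{\Omega(\min\{\sqrt n/\eps,\,n\})}$, which is optimal up to a factor $\log n$ in the exponent. We also show that tolerant monotonicity testing needs $2^{\Omega(\sqrt n)}$ copies.
\end{abstract}

\section{Introduction}

A function $f:\{0,1\}^n\to\{0,1\}$ is monotone if raising input bits never lowers its value. It is $\eps$-far from a property if it disagrees with every function having that property on at least an $\eps$ fraction of the inputs. A tester must tell functions with the property from functions that are $\eps$-far from it. We consider testers that see $f$ only through copies of
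\[
\ket{\psi_f}=2^{-n/2}\sum_{z\in\{0,1\}^n}\ket{z,f(z)},
\]
which they may measure jointly. Let $\CC(n,\eps,\delta)$ be the least number of copies with which monotonicity can be tested with error probability at most $\delta$.

Measuring a copy gives a classical random example. Goldreich et al.~\cite{GGLRS} showed that $O(\sqrt{2^n/\eps})$ such examples suffice, and that this is optimal for classical testers when $\eps=O(n^{-3/2})$. Black~\cite{Black} proved a classical lower bound of $2^{\Omega(\min\{\sqrt n/\eps,n\})}$ for all $\eps$ below a constant. Caro, Naik and Slote~\cite{CNS} found a quantum tester that uses $\widetilde O(n^2/\eps^2)$ copies. They also showed that $O(1/\eps)$ copies distinguish the hard distributions of both classical papers.

The best previous result is due to Naik~\cite{Naik}, who proved
\begin{equation}\label{eq:naik}
\CC(n,\eps,\delta)=O\bigl(\min\{n/\eps^3,\ n^{3/2}/\eps^2\}\log(1/\delta)\bigr)
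\qquad(0<\eps\le\tfrac12,\ 0<\delta<\tfrac12),
\end{equation}
with a matching lower bound for $\delta=1/3$ and $2^{-\sqrt n/200}\le\eps\le1/128$. For smaller $\eps$, the known upper and lower bounds could be quadratically far apart. For larger $\eps$, no lower bound growing with $n$ had been stated. We close both gaps; see Table~\ref{tab}.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lll}
\hline
Distance & Previous lower bound & Lower bound here\\
\hline
$1/128<\eps\le1/2-\Omega(1)$ & $\Omega(1)$ & $\Omega(n)$\\
$2^{-\sqrt n/200}\le\eps\le1/128$ & $\Omega(\min\{n/\eps^3,n^{3/2}/\eps^2\})$ & the same\\
$n2^{-n/3}\le\eps<2^{-\sqrt n/200}$ & $\Omega(1/\eps+n^{3/2}2^{\sqrt n/100})$ & $\Omega(n^{3/2}/\eps^2)$\\
$2^{-n}\le\eps<n2^{-n/3}$ & $\Omega(1/\eps)$ & $\Omega(\sqrt{2^n/\eps})$\\
\hline
\end{tabular}
\caption{Monotonicity testing from quantum examples with error $1/3$. The middle column follows from~\cite{CNS,Naik}. Every bound in the last column is tight.}
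\label{tab}
\end{table}

\subsection{Our results}

Throughout, $0<\delta\le1/3$, $L=\ln(1/\delta)$ and $N=2^n$. Lower bounds are for sufficiently large $n$. Put
\[
\BB(n,\eps,\delta)=\min\Bigl\{\frac{nL}{\eps^3},\ \frac{n^{3/2}L}{\eps^2},\ \sqrt{\frac{NL}{\eps}}+\frac L\eps\Bigr\}.
\]
The upper bound uses only known testers: it combines \eqref{eq:naik} with the classical tester of~\cite{GGLRS}, analyzed at error $\delta$.

\begin{theorem}[Upper bound]\label{thm:upper}
For $2^{-n}\le\eps\le1/2$, we have $\CC(n,\eps,\delta)=O(\BB(n,\eps,\delta))$.
\end{theorem}

Our main result is that this is optimal in all three parameters.

\begin{theorem}[Lower bound]\label{thm:lower}
For every fixed $0<\gamma<1/2$ there is $c_\gamma>0$ such that
\[
\CC(n,\eps,\delta)\ge c_\gamma\,\BB(n,\eps,\delta)
\]
whenever $2^{-n}\le\eps\le1/2-\gamma$ and $L\le2^{c_\gamma\sqrt n}$. If $\eps\le1/(128\sqrt n)$, the bound holds for all $L\le2^{n/4}$.
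\end{theorem}

A function is \emph{union-closed} if its $1$-inputs are closed under bitwise OR. It is \emph{$2$-monotone} if no increasing chain of three inputs has values $1,0,1$. Naik~\cite{Naik} proved that testing either property needs $\Omega(n^2)$ copies when $\eps\le1/256$. We improve this over the same range.

\begin{theorem}[Additional lower bounds]\label{thm:other}
Let $0<\eps\le1/256$. Testing union-closedness or $2$-monotonicity with error $1/3$ requires $2^{\Omega(\min\{\sqrt n/\eps,\,n\})}$ copies. For both properties, $2^{O(\min\{\sqrt n\log n/\eps,\,n\})}$ classical examples suffice.
\end{theorem}

Monotonicity itself becomes hard if the tester must also accept functions that are very close to monotone.

\begin{theorem}[Tolerant testing]\label{thm:tolerant}
There are constants $C,\eps_0>0$ with the following property. For $2^{-n/2}\le\eps\le\eps_0$, distinguishing
\[
\dist(f,\MON)\le C\max\{\eps/n,\ \eps^2/\sqrt n\}
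\qquad\text{from}\qquad \dist(f,\MON)\ge\eps
\]
with error $1/3$ requires $2^{\Omega(\sqrt n)}$ copies. If $\eps\le1/(128\sqrt n)$, it requires $2^{\Omega(n)}$ copies.
\end{theorem}

For $1/\mathrm{poly}(n)\le\eps\le n^{-1/2}$ the threshold is sharp up to the constant $C$, since polynomially many copies distinguish distance at most $\eps/(4n)$ from distance at least $\eps$.

\subsection{Overview of our proofs}

\paragraph{Lower bounds.}
We work in the framework of~\cite{Naik}. Independent local functions are placed on incomparable blocks. They are dictators or constants in the yes case, and some dictators are reversed in the no case. A coherent Poisson number of copies then makes the fidelity factor over the blocks. Two obstacles keep that argument from reaching small $\eps$.

The first is the size of the blocks. They come from Talagrand's random DNF~\cite{Tal,BB,CWX} and have mass $2^{-\Theta(\sqrt n)}$. We split the input as $(y,x)$ and use two consecutive level sets of $|x|+2|y|$. Points of these sets with different $y$ are incomparable. This gives blocks of mass $2^{-\Omega(n)}$ whose total mass is still $\Theta(n^{-1/2})$.

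The second is the fidelity estimate. If a block of $M$ points receives $\mu$ copies on average, the estimate in~\cite{Naik} discards all terms with two or more copies, at cost $\mu^2$. For any choice of blocks, these costs become too large at about $2^{n/2}$ copies. We lower the cost to $\rho\mu^2/M$, where $\rho$ is the probability of reversing a dictator. Up to a constant, this is the probability that classical samples reveal a violated edge in the block. To achieve it, we add to both distributions all monotone one- and two-point changes of a threshold function. Their states span every second-order term except those of violated edges.

To reach $\eps=1/2-\gamma$, we compose with recursive majority. Distance amplification for monotonicity is due to Minzer~\cite{Minzer}, who reaches an absolute constant in the query model. Our analysis uses the link between noise sensitivity and distance from~\cite[Lemma~14]{BB} and the expected-bias calculation of~\cite{OD04}.

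\paragraph{Other properties.}
If two local distributions have the same first and second moments, their fidelity deficit is $O(\mu^2)$. The constraints for union-closedness and $2$-monotonicity involve three points, so we can match moments using three bits of odd or even parity. This parity idea was used in~\cite{CNS} for three-fold intersection detection. We place it on Talagrand blocks of term width $\sqrt n/\eps$, as in~\cite{Black}. For tolerant testing, we match moments by balancing dictators against reversed thresholds. Related block constructions give classical query lower bounds in~\cite{PRW,CDLNSa,CDLNSb}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation and distance.}
The \emph{mass} of a subset of a cube is its uniform probability, $|x|$ is Hamming weight, and $\dist$ is normalized Hamming distance. The set of monotone functions is $\MON$. In calculations we encode the output $0$ as $-1$ and the output $1$ as $+1$.

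A \emph{violation} is a pair $z\prec z'$ with $f(z)>f(z')$. If $f$ has $v$ disjoint violations, then $\dist(f,\MON)\ge v/N$. Conversely, a maximal family of disjoint violations covers mass at least $\dist(f,\MON)$, because the restriction of $f$ to the uncovered points extends to a monotone function.

\paragraph{Probability.}
If $X$ is a sum of independent variables with values in $[0,p]$, then for $0<\kappa<1$,
\begin{equation}\label{eq:chernoff}
\Pr[X\le(1-\kappa)\E X]\le\exp(-\kappa^2\E X/(2p)).
\end{equation}
This also holds for a Poisson variable, with $p=1$. Every layer of $\{0,1\}^d$ has mass at most $d^{-1/2}$, and layers within $2\sqrt d$ of the middle have mass $\Theta(d^{-1/2})$.

For $\delta\le1/3$ we have $4\delta(1-\delta)\le\delta^{1/10}$. Hence the majority of $201$ runs of a tester with error $\delta$ has error at most $(4\delta(1-\delta))^{201/2}\le\delta^{10}$.

\paragraph{Fidelity.}
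The fidelity $F(\sigma,\sigma')=\|\sqrt\sigma\sqrt{\sigma'}\|_1$ is jointly concave and multiplicative on tensor products. If a measurement has outcome distributions $P,Q$ on $\sigma,\sigma'$, then $F\le\sum_k\sqrt{P_kQ_k}$, and some measurement attains equality~\cite[Section~3.2]{Wat}. Refining a measurement cannot increase this sum. So there are vectors $\ket k$, not necessarily normalized, with $\sum_k\ket k\bra k=I$ and
\begin{equation}\label{eq:hellinger}
2(1-F)=\sum_k\bigl(\sqrt{P_k}-\sqrt{Q_k}\bigr)^2,
\qquad P_k=\bra k\sigma\ket k,\quad Q_k=\bra k\sigma'\ket k.
\end{equation}

\section{Upper bound on monotonicity testing}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By \eqref{eq:naik}, only the third term of $\BB$ needs proof. Let $\lambda=24(\sqrt{NL/\eps}+L/\eps)$. Measure $\lceil2\lambda\rceil$ copies in the computational basis, and reject if the sample contains a violation. Monotone functions are always accepted.

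An $\eps$-far function has at least $\eps N/2$ disjoint violations. Suppose first that the sample size is Poisson with mean $\lambda$, and put $u=\lambda/N$. These violations are then missed independently, each with probability
\[
1-(1-e^{-u})^2\le\exp(-\min\{u^2,u\}/6).
\]
Here we used $(1-e^{-u})^2\ge u^2/6$ for $u\le2$, and $2e^{-u}\le e^{-u/2}$ for $u\ge2$. All of them are missed with probability at most $\exp(-\eps N\min\{u^2,u\}/12)\le\delta^2$. The Poisson variable exceeds $2\lambda$ with probability at most $e^{-\lambda/3}\le\delta^2$. The tester therefore errs with probability at most $2\delta^2\le\delta$.
\end{proof}

\section{Lower bound on monotonicity testing}

We first record the two-function bound, noted for constant error in~\cite{CNS}. Let $g$ be the constant function $0$, and let $f$ equal $1$ on exactly $\lceil\eps N\rceil$ points, all with first coordinate $0$. Then $f$ is $\eps$-far from monotone, and $\dist(f,g)\le\min\{2\eps,1/2\}$. The fidelity between $t$ copies of the two states is $(1-\dist(f,g))^t\ge e^{-4\eps t}$. A tester forces it to be at most $2\sqrt{\delta(1-\delta)}\le\delta^{1/20}$. Thus
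\begin{equation}\label{eq:twopoint}
\CC(n,\eps,\delta)\ge\frac L{80\eps}\ge\frac L{40}
\qquad(2^{-n}\le\eps\le1/2).
\end{equation}

\subsection{Block construction}

All our distributions have the following form. We fix disjoint \emph{blocks} $B_j\subseteq\{0,1\}^n$ and a \emph{background} value at every other point. The restrictions of $f$ to the blocks are then chosen independently. We write $p_j$ for the mass of $B_j$, and set $\beta=\sum_jp_j$ and $p_{\max}=\max_jp_j$.

Write inputs as $(y,x)\in\{0,1\}^d\times\{0,1\}^m$, where $d+m=n$. A \emph{band system} of width $w\ge1$ has blocks
\[
B_j=U_j\times\{x:\ell_j\le|x|\le\ell_j+w\},\qquad 0\le\ell_j\le m-w,
\]
and a background such that, however the blocks are filled, every violation lies inside a single block. The number of edges in direction $x_i$ inside $B_j$ does not depend on $i\in[m]$. Call it $\alpha_jN$, and set $\alpha=\sum_j\alpha_j$. Note that $\alpha_j\le p_j$.

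A \emph{term} is a subset of $[d]$, and $y$ \emph{satisfies} it if $y$ equals $1$ on that subset. The next lemma is a version of the selector lemmas of~\cite{Black,Naik}. It is proved in Appendix~\ref{app:selector}.

\begin{lemma}[Selector blocks]\label{lem:selector}
There is $c_0>0$ such that, for large $d$ and every integer $r$ with $\sqrt d/10\le r\le d/2$, some list of $r$-element terms has the following property. If $U_j$ is the set of $y$ satisfying the $j$th term and no other, then each $U_j$ has mass at most $2^{-r}$, and their total mass is at least $c_0\sqrt d/r$. For $r=\lceil\sqrt d/10\rceil$, the total mass is at least $1/10$.
\end{lemma}

\begin{lemma}[Band systems]\label{lem:systems}
The following band systems exist.
\begin{enumerate}
\item[(a)] For $1\le m\le n/2$, a system with $w=1$, $\alpha\ge1/(16\sqrt n)$, $\beta\le2/\sqrt n$ and $p_{\max}\le2^{m-n}$, in which each $U_j$ is a single point.
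\item[(b)] For $m=\lfloor n/2\rfloor$ and $1\le w\le\sqrt m$, a system with $\alpha,\beta=\Theta(w/\sqrt n)$ and $p_{\max}\le2^{-\sqrt n/15}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For uniform $x'\in\{0,1\}^{m-1}$ and $y\in\{0,1\}^d$, the integer $|x'|+2|y|$ has variance at most $n$. By Chebyshev's inequality, it takes some value $W$ with probability at least $\frac{3/4}{4\sqrt n+1}\ge\frac1{8\sqrt n}$. Create one block for each $y$ with $0\le W-2|y|\le m-1$, taking $U=\{y\}$ and $\ell=W-2|y|$. Let the background be $1$ exactly when $|x|+2|y|>W$.

The quantity $|x|+2|y|$ is at least $W$ at the lower point of a violation and at most $W+1$ at the upper point. So the two points differ in exactly one $x$-coordinate and lie in the same block. Next,
\[
\alpha=\tfrac12\Pr\bigl[|x'|+2|y|=W\bigr]\ge1/(16\sqrt n).
\]
For fixed $x$, membership in a block determines $|y|$, so $\beta\le d^{-1/2}\le2/\sqrt n$. Each block has at most $2^m$ points.

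(b) This is the construction of~\cite{Naik}. Take the $U_j$ from Lemma~\ref{lem:selector} with $r=\lceil\sqrt d/10\rceil\ge\sqrt n/15$, and let $\ell_j=\lfloor(m-w)/2\rfloor$. The background is $0$ if $y$ satisfies no term and $1$ if it satisfies at least two. For $y\in U_j$, it is $0$ below the band and $1$ above it.

The lower point of a violation satisfies at least one term, and the upper point satisfies at most one. Hence both lie over the same $U_j$, and then both lie in the band. The estimates on $\alpha$ and $\beta$ hold because each layer involved has mass $\Theta(m^{-1/2})$.
\end{proof}

\subsection{Local functions and global distributions}\label{sec:dist}

Fix a block of a band system, with lowest layer $\ell$. Local functions depend only on $x$. Let $\chi_i(x)=2x_i-1$, and let $h_\pm$ be the constants $\pm1$. The band need not be centered, so we correct for the bias of the dictators. With $b=(2\ell+w-m)/m\in[-1,1]$ and $i$ uniform in $[m]$,
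\begin{equation}\label{eq:bias}
\bigl|\E_i\chi_i(x)-b\bigr|=\frac{\bigl|2|x|-2\ell-w\bigr|}m\le\frac wm
\qquad\text{on the block.}
\end{equation}
Let $\pi$ be a distribution on monotone local functions, and let $0<\rho\le1/4$. The local function is drawn as follows.
\[
\begin{array}{l|cc}
&\mathcal D_\yes&\mathcal D_\no\\\hline
\chi_i,\ i\text{ uniform}&1/4&1/4-\rho\\
-\chi_i,\ i\text{ uniform}&0&\rho\\
h_+&1/4&1/4+\rho b\\
h_-&1/4&1/4-\rho b\\
\text{a sample from }\pi&1/4&1/4
\end{array}
\]
Every function drawn from $\mathcal D_\yes$ is monotone. We will always have $\alpha\ge8\eps$ and take $\rho=2\eps/\alpha$. A reversed dictator on $B_j$ creates $\alpha_jN$ disjoint violations, so the expected number created under $\mathcal D_\no$ is $2\eps N$. By \eqref{eq:chernoff},
\begin{equation}\label{eq:far}
\Pr_{f\sim\mathcal D_\no}[\dist(f,\MON)<\eps]\le\exp(-\eps/(4p_{\max})).
\end{equation}

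\subsection{Poissonization and reduction to a fixed number of copies}

We use the coherent Poissonization of~\cite{Naik}, factored down to one qubit per input. Given $\lambda>0$, put $u=\lambda/N$ and define $s>0$ by $1-2s^2=e^{-u}$, so that $s^2\le u/2$. Set
\[
\ket{\phi_{\pm1}}=\sqrt{1-s^2}\,\ket0\pm s\ket1,
\qquad
\ket g=\bigotimes_z\ket{\phi_{g(z)}},
\]
where $g$ is a global or local function and $z$ ranges over its domain. For two block distributions with the same blocks and background, let $F_j$ be the fidelity between their averages of $\ket g\bra g$ on block $B_j$.

\begin{lemma}[Reduction]\label{lem:reduction}
Suppose that $\mathcal D_\yes$ and $\mathcal D_\no$ produce yes and no instances of a promise problem, respectively, each with probability at least $1-\delta^{10}$. If
\[
\lambda\ge80L,\qquad\lambda p_{\max}\le\tfrac12,\qquad\sum_j(1-F_j)\le L/2,
\]
then solving the problem with error $\delta$ requires at least $\lambda/402$ copies.
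\end{lemma}

\begin{proof}
Any two local states on $B_j$ have overlap at least $e^{-\lambda p_j}\ge1/2$. By joint concavity, $F_j\ge1/2$. So the two global averages of $\ket f\bra f$ have fidelity
\[
\prod_jF_j\ge\exp\Bigl(-2\sum_j(1-F_j)\Bigr)\ge\delta.
\]
Let $\ket{\Phi(f)}=e^{-\lambda/2}\bigoplus_{k\ge0}\sqrt{\lambda^k/k!}\,\ket{\psi_f}^{\otimes k}$. Since $\langle\psi_f|\psi_g\rangle=1-\dist(f,g)$,
\[
\langle\Phi(f)|\Phi(g)\rangle=e^{-\lambda\dist(f,g)}=\langle f|g\rangle.
\]
Hence a single isometry maps $\ket f$ to $\ket{\Phi(f)}$ for all $f$. Measuring $k$ then yields a Poisson number of copies of $\ket{\psi_f}$. This number is at least $\lambda/2$, except with probability $e^{-\lambda/8}\le\delta^{10}$.

An algorithm using fewer than $\lambda/402$ copies could be run $201$ times on this output. The majority would distinguish the two global averages with error at most $3\delta^{10}$ on each. Their fidelity would then be at most $2\sqrt3\,\delta^5<\delta$, a contradiction.
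\end{proof}

For monotonicity we may ignore the condition $\lambda\ge80L$. If it fails, \eqref{eq:twopoint} already gives $\CC=\Omega(\lambda)$.

\subsection{Bounding the local states}

Fix a block with $M$ points, let $\mu=uM=\lambda p_j$, and write $F=F_j$. Split a local state by the Hamming weight of its qubits:
\begin{equation}\label{eq:split}
\ket g=(1-s^2)^{M/2}\ket{0^M}+s(1-s^2)^{(M-1)/2}\sum_zg(z)\ket{e_z}+\ket{g_{\ge2}},
\qquad\|g_{\ge2}\|\le\mu/2.
\end{equation}
Here $e_z$ has a single $1$, at position $z$. The norm bound holds because $\|g_{\ge2}\|^2=\Pr[\mathrm{Bin}(M,s^2)\ge2]\le\mu^2/8$. Define
\[
R_i=\ket{-\chi_i}+\ket{\chi_i}-\ket{h_+}-\ket{h_-}.
\]
Its parts of weight $0$ and $1$ cancel, so $\|R_i\|\le2\mu$. The next lemma shows that the part of $R_i$ spanned by states from $\pi$ contributes only at order $\rho^2$, rather than $\rho$.

\begin{lemma}[Local fidelity bound]\label{lem:local}
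Suppose that for every $i$,
\[
R_i=\sum_{h\in\operatorname{supp}\pi}c_{ih}\ket h+V_i,
\qquad\sum_h\frac{|c_{ih}|^2}{\pi(h)}\le\Gamma^2,\qquad\|V_i\|\le\eta.
\]
Then the distributions of Section~\ref{sec:dist} satisfy
\[
1-F=O\Bigl(\frac{\rho^2\mu w^2}{m^2}+\rho^2(1+\Gamma)^2\mu^2+\rho\eta^2\Bigr).
\]
\end{lemma}

For any $\pi$ we may take $\Gamma=0$ and $\eta=2\mu$, which gives
\begin{equation}\label{eq:crude}
1-F=O(\rho^2\mu w^2/m^2+\rho\mu^2).
\end{equation}
On two layers, a suitable $\pi$ divides the last term by $M$.

\begin{lemma}[Two layers]\label{lem:two}
For each block of the system in Lemma~\ref{lem:systems}(a), there is a choice of $\pi$ such that, whenever $u\le2^{-9m}$,
\[
1-F=O(\rho^2\mu/m^2+\rho\mu u).
\]
\end{lemma}

The two lemmas are proved in Appendices~\ref{app:local} and~\ref{app:two}.

\subsection{Parameter choices and the copy lower bound}\label{sec:parameters}

We now prove Theorem~\ref{thm:lower}. Below, $c>0$ is a sufficiently small absolute constant.

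\paragraph{Small distances.}
Let $2^{-n}\le\eps\le1/(128\sqrt n)$ and $L\le2^{n/4}$. If $\eps N<80L$, then $\BB\le10L/\eps$ and \eqref{eq:twopoint} suffices. Assume therefore that $\eps N\ge80L$, so that $L/\eps\le\sqrt{NL/\eps}$. Use system (a) with
\[
m=\begin{cases}\lfloor n/100\rfloor&\text{if }\eps\ge2^{-n/2},\\1&\text{if }\eps<2^{-n/2},\end{cases}
\qquad
\lambda=c\min\Bigl\{\frac{m^2L}{\sqrt n\,\eps^2},\ \sqrt{\frac{NL}\eps}\Bigr\}.
\]
Then $\alpha\ge8\eps$ and $\rho\le32\eps\sqrt n$. In both cases $\eps N\ge40L\cdot2^m$, so the probability in \eqref{eq:far} is at most $\delta^{10}$.

We have $u\le c\sqrt{L/(\eps N)}$. This is at most $2^{-n/8}$ in the first case and at most $c$ in the second. Thus $u\le2^{-9m}$ in both, and in particular $\lambda p_{\max}\le1/2$. The values of $\mu$ over all blocks sum to $\lambda\beta\le2\lambda/\sqrt n$. Lemma~\ref{lem:two} gives
\[
\sum_j(1-F_j)=O\Bigl(\frac{\lambda\eps^2\sqrt n}{m^2}+\frac{\lambda^2\eps}N\Bigr)=O(cL),
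\]
which is at most $L/2$ for small $c$. By Lemma~\ref{lem:reduction}, $\CC=\Omega(\lambda)$.

In the first case $m=\Theta(n)$, so $\lambda=\Omega(\BB)$. In the second case, the first term in the definition of $\lambda$ exceeds the second by the factor $\sqrt{L/(nN\eps^3)}\ge2^{n/4}/\sqrt n$. So $\lambda=c\sqrt{NL/\eps}=\Omega(\BB)$ again.

\paragraph{Intermediate distances.}
Let $1/(128\sqrt n)<\eps\le\eps_0$ and $L\le2^{\sqrt n/30}$. Use system (b) with $w=\lceil C_1\eps\sqrt n\rceil$. Choose the constant $C_1$ so that $\alpha\ge8\eps$, and then the constant $\eps_0$ so that $w\le\sqrt m$. We have $w=\Theta(\eps\sqrt n)$ and $\beta=O(\eps)$.

Take $\lambda=cnL/\eps^3=O(n^{5/2}L)$. Since $p_{\max}\le2^{-\sqrt n/15}$, the probability in \eqref{eq:far} is at most $\delta^{10}$, and $\lambda p_{\max}=o(1)$. By \eqref{eq:crude},
\[
\sum_j(1-F_j)=O\Bigl(\frac{\lambda\eps^3}n+\lambda^2p_{\max}\Bigr)=O(cL)+o(L)\le L/2.
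\]
Lemma~\ref{lem:reduction} gives $\CC=\Omega(nL/\eps^3)$.

\paragraph{Large distances.}
Let $\eps_0<\eps\le1/2-\gamma$. Here $\BB=O(nL)$, and $\CC$ is nonincreasing in $\eps$. The next lemma, together with the preceding case at distance $\eps_0$, completes the proof of Theorem~\ref{thm:lower}.

\begin{lemma}[Distance amplification]
There is an integer $K=K(\gamma)$ such that
\[
\CC(\lfloor n/K\rfloor-2,\eps_0,\delta)=O_\gamma\bigl(\CC(n,1/2-\gamma,\delta)\bigr).
\]
\end{lemma}

\begin{proof}
Let $g$ be a function of $\lfloor n/K\rfloor-2$ bits, and write $\bar z$ for the bitwise complement of $z$. Define a function of mean zero by
\[
g'(00,z)=-1,\qquad g'(01,z)=g(z),\qquad g'(10,z)=-g(\bar z),\qquad g'(11,z)=1.
\]
Let $G$ be the recursive majority-of-three function on $K$ inputs, and set
\[
f(v_1,\dots,v_K)=G(g'(v_1),\dots,g'(v_K)).
\]
Pad $f$ to $n$ bits with irrelevant variables; this preserves its distance to monotonicity. If $g$ is monotone, so are $g'$ and $f$.

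Suppose $g$ is $\eps_0$-far. Then $g'$ has disjoint violations covering mass $\zeta\ge\eps_0/4$. Partition its domain into these pairs and singletons. Products of $K$ parts partition the domain of $f$ into cells. Each cell is order-isomorphic to a Boolean cube on which $f$ is nonincreasing. For monotone $h$, Harris's inequality~\cite{Harris} gives $\E[fh]\le\E[f]\,\E[h]\le|\E f|$ on each cell. Consequently,
\[
\dist(f,\MON)\ge\tfrac12-\tfrac12\sqrt{\E_{\mathrm{cell}}\bigl(\E[f\mid\mathrm{cell}]\bigr)^2}.
\]
The quantity under the root is the correlation of $f$ at two independent points of a random cell. At these points, the inputs to $G$ form $K$ independent pairs of uniform signs, each with correlation $1-\zeta$. A level of majority changes a correlation $\kappa$ to $(3\kappa+\kappa^3)/4$. This map is increasing, and its iterates tend to $0$ on $[0,1)$. A depth depending only on $\gamma$ and $\eps_0$ thus makes the correlation at most $4\gamma^2$. Then $f$ is $(1/2-\gamma)$-far.

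To prepare $\ket{\psi_f}$, take $K$ copies of $\ket{\psi_g}$ and attach to each a uniform superposition of two prefix bits. Compute the output from the prefixes and the $K$ labels, and complement each $z$ whose prefix is $10$. Then measure the $K$ old labels in the Hadamard basis. With probability $2^{-K}$ all outcomes are $+$, and the remaining state is $\ket{\psi_f}$ after padding.

Let $t=\CC(n,1/2-\gamma,\delta)$, so that $t\ge L/40$ by \eqref{eq:twopoint}. By \eqref{eq:chernoff}, $O(2^Kt)$ attempts produce $201t$ copies except with probability $\delta^{10}$. A majority vote then tests $g$ with error at most $2\delta^{10}\le\delta$.
\end{proof}

\section{Lower bounds for additional testing problems}

In this section $\delta=1/3$.

\begin{lemma}[Matching moments]\label{lem:moments}
Suppose two block distributions with the same blocks and background produce yes and no instances, respectively, with probability at least $1-3^{-10}$. Suppose also that on each block they have the same values of $\E g(z)$ and $\E g(z)g(z')$ for all $z,z'$. If $p_{\max}=o(1)$, then $\Omega(p_{\max}^{-1/2})$ copies are necessary.
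\end{lemma}

\begin{proof}
Fix a block, and let $\ket{g_{\le1}}$ be the sum of the first two terms in \eqref{eq:split}. Take the measurement in \eqref{eq:hellinger}. The number $S_k=\E|\langle k|g_{\le1}\rangle|^2$ is the same under both distributions. By the triangle inequality in $L^2$,
\[
\sum_k\bigl(\sqrt{P_k}-\sqrt{S_k}\bigr)^2\le\sum_k\E|\langle k|g_{\ge2}\rangle|^2\le\mu^2/4,
\]
and likewise for $Q$. Hence $1-F\le\mu^2/2$, and $\sum_j(1-F_j)\le\lambda^2p_{\max}/2$. Apply Lemma~\ref{lem:reduction} with $\lambda=p_{\max}^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
Let $d=n-2$. Apply Lemma~\ref{lem:selector} with
\[
r=\max\Bigl\{\lceil\sqrt d/10\rceil,\ \min\bigl\{\lfloor c_0\sqrt d/(22\eps)\rfloor,\lfloor d/2\rfloor\bigr\}\Bigr\}
=\Omega(\min\{\sqrt n/\eps,n\}),
\]
and take the blocks $U_j\times\{0,1\}^2$. Since $22/256<1/10$, we have $\beta\ge22\eps$ in either case of the maximum. Also $\beta=\Omega(n^{-1/2})$ and $p_{\max}\le2^{-r}$.

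For each block choose a triple $(a_1,a_2,a_3)\in\{0,1\}^3$. It is uniform among triples of odd parity in the yes case, and among triples of even parity in the no case. In both cases the bits are uniform and pairwise independent. Each function value below is a constant or one of these bits, so first and second moments agree.

\emph{Union-closedness.} On a block, assign the values $0,a_1,a_2,a_3$ to $x=00,10,01,11$. The background is $0$ if $y$ satisfies no term and $1$ if it satisfies at least two. The local function fails to be union-closed only for the triple $110$, which is even. The union of two $1$-inputs either satisfies at least two terms and has value $1$, or lies in the same block as both inputs. So yes functions are union-closed.

\emph{$2$-monotonicity.} On a block, assign the values $a_1,a_2,a_3$ to $|x|=0,1,2$. The background is $0$. Two comparable $1$-inputs lie in the same block, and so does every point between them. A chain with values $1,0,1$ therefore requires the triple $101$, which is even. So yes functions are $2$-monotone.

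For either property, a block receives the forbidden triple with probability $1/4$ in the no case. When it does, one of the four values over each $y\in U_j$ must be changed. The distance is therefore at least a sum of independent variables in $[0,2^{-r}]$ with mean $\beta/16$. By \eqref{eq:chernoff}, it is at least $3\beta/64\ge\eps$ with probability $1-o(1)$. Lemma~\ref{lem:moments} gives the lower bound $\Omega(2^{r/2})$.

The upper bound for $2$-monotonicity is in~\cite{Black}. In a union-closed function, no point is the upper end of two violated edges, since it would be the union of their lower ends (compare~\cite{Karpas}). So the number $v$ of violated edges is at most $N$, and the total influence is
\[
\sum_i\E[f(z)(2z_i-1)]+4v/N\le\sqrt n+4.
\]
The low-degree algorithm~\cite[Chapter~3]{OD14} thus learns the class from $n^{O(\sqrt n/\eps)}$ examples, and the testing-by-learning reduction (see~\cite{Black}) adds $\mathrm{poly}(1/\eps)$ examples. Alternatively, $O(n2^n)$ examples reveal all of $f$.
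\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tolerant}]
Take the band system used for this $\eps$ in Section~\ref{sec:parameters}. It has $m=\Theta(n)$, $w=\Theta(\max\{1,\eps\sqrt n\})$, $\alpha\ge8\eps$ and $\beta=O(\alpha)$. For $l\in[m]$, let $\tau_l(x)$ be $+1$ if $|x|\ge l$ and $-1$ otherwise. Then
\[
\sum_{i=1}^m\chi_i(x)=2|x|-m=\sum_{l=1}^m\tau_l(x).
\]
So a uniformly random member $g$ of the list $\chi_1,\dots,\chi_m,-\tau_1,\dots,-\tau_m$ has mean zero at every point. It follows that $g$ and $-g$ have the same first and second moments.

With probability $4\eps/\alpha$, give a block such a function $g$ in the yes case and $-g$ in the no case. Otherwise give it $h_+$. In the no case, reversed dictators occur with probability $2\eps/\alpha$, so \eqref{eq:far} applies and its right side is $o(1)$.

In the yes case, only $w$ of the $2m$ listed functions are nonmonotone on a given block, namely the $-\tau_l$ with $\ell_j<l\le\ell_j+w$. Replacing these by constants makes $f$ monotone. Hence
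\[
\E\dist(f,\MON)\le\frac{4\eps}\alpha\cdot\frac w{2m}\cdot\beta=O\bigl(\max\{\eps/n,\eps^2/\sqrt n\}\bigr).
\]
For large $C$, Markov's inequality gives a yes instance with probability at least $1-3^{-10}$. Lemma~\ref{lem:moments} and the bounds on $p_{\max}$ in Lemma~\ref{lem:systems} finish the proof.
\end{proof}

For the sharpness claim after Theorem~\ref{thm:tolerant}, note that the fraction of violated edges is at most $2\dist(f,\MON)$, and at least $\dist(f,\MON)/n$ by~\cite{GGLRS}. The estimator of~\cite{CNS} approximates this fraction to within $\eps/(8n)$ from $\mathrm{poly}(n/\eps)$ copies.

\appendix
\section{Supporting proofs for the lower bounds}

\subsection{Proof of the selector-block lemma}\label{app:selector}

\begin{proof}[Proof of Lemma~\ref{lem:selector}]
Satisfying a term fixes $r$ bits, so each $U_j$ has mass at most $2^{-r}$. A point of weight $k$ satisfies a random $r$-element term with probability $q_k=\binom kr/\binom dr$. Put $k_0=\lfloor d/2\rfloor$, and draw $J=\lfloor1/q_{k_0}\rfloor$ terms independently. Since $q_{k_0}\le2^{-r}$, we have $15/16\le Jq_{k_0}\le1$ for large $d$.

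Let $\Delta=\lfloor d/(10r)\rfloor\le\sqrt d$. For $k_0-\Delta<k\le k_0$, we have $q_{k-1}/q_k=1-r/k\ge1-5r/(2d)$. Hence $\frac34q_{k_0}\le q_k\le q_{k_0}$ for $k_0-\Delta\le k\le k_0$. A point in any of these layers satisfies exactly one term with probability
\[
Jq_k(1-q_k)^{J-1}\ge\frac34\cdot\frac{15}{16}\cdot\frac1e>\frac14.
\]
There are $\Delta+1\ge d/(10r)$ such layers, so their mass is $\Omega(\sqrt d/r)$. If $r=\lceil\sqrt d/10\rceil$, then $\Delta/\sqrt d\to1$, and their mass tends to $\Pr[-2\le Z\le0]>0.4$ for a standard normal $Z$. Some list of terms attains at least the expected total mass.
\end{proof}

\subsection{Proof of the local fidelity bound}\label{app:local}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Define the vectors
\[
H=\ket{h_+}+\ket{h_-},\qquad D_i=\ket{-\chi_i}-\ket{\chi_i},\qquad
D=\E_iD_i+b\bigl(\ket{h_+}-\ket{h_-}\bigr).
\]
The weight-$0$ part of $D$ vanishes. By \eqref{eq:bias} and \eqref{eq:split}, each weight-$1$ amplitude is at most $2sw/m$ in absolute value, and the remaining part has norm at most $2\mu$. Therefore
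\begin{equation}\label{eq:D}
\|D\|\le\sqrt{2\mu}\,w/m+2\mu.
\end{equation}

Take the measurement in \eqref{eq:hellinger}, with $P$ for the yes state and $Q$ for the no state. For a vector $v$ write $v(k)=\langle k|v\rangle$, so that $\sum_k|v(k)|^2=\|v\|^2$. Apply the identity $|a|^2-|a'|^2=\operatorname{Re}[\overline{(a+a')}(a-a')]$ to the pairs $(-\chi_i,\chi_i)$ and $(h_+,h_-)$. Since $\ket{-\chi_i}+\ket{\chi_i}=H+R_i$, we obtain
\begin{equation}\label{eq:difference}
Q_k-P_k=\rho\operatorname{Re}\Bigl[\overline{H(k)}D(k)+\E_i\overline{R_i(k)}D_i(k)\Bigr].
\end{equation}
Each component of the yes distribution has probability $1/4$. By Cauchy--Schwarz,
\[
|H(k)|\le3\sqrt{P_k},\qquad
\E_i|\langle k|\chi_i\rangle|^2\le4P_k,\qquad
|R_i(k)|\le2\Gamma\sqrt{P_k}+|V_i(k)|.
\]
For nonnegative reals, $t\le a+v$ implies $t^2\le2at+v^2$. This is clear if $t\le a$, and otherwise it follows from $(t-a)^2\le v^2$. Thus
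\[
|R_i(k)|^2\le4\Gamma\sqrt{P_k}\,|R_i(k)|+|V_i(k)|^2.
\]
Put $r_k=(\E_i|R_i(k)|^2)^{1/2}$ and $v_k=(\E_i|V_i(k)|^2)^{1/2}$. Since $D_i=R_i+H-2\ket{\chi_i}$, these bounds give
\[
\E_i|R_i(k)||D_i(k)|\le(4\Gamma+7)\sqrt{P_k}\,r_k+v_k^2.
\]
Substituting into \eqref{eq:difference},
\[
|Q_k-P_k|\le\rho\bigl(3|D(k)|+(4\Gamma+7)r_k\bigr)\sqrt{P_k}+\rho v_k^2.
\]

For nonnegative reals, $|q-p|\le A\sqrt p+B$ implies $|\sqrt q-\sqrt p|\le A+\sqrt B$. Indeed, if $|\sqrt q-\sqrt p|>\sqrt B$, divide the hypothesis by $\sqrt q+\sqrt p\ge\max\{\sqrt p,\sqrt B\}$. Hence
\[
\bigl|\sqrt{Q_k}-\sqrt{P_k}\bigr|\le3\rho|D(k)|+(4\Gamma+7)\rho r_k+\sqrt\rho\,v_k.
\]
Taking $\ell_2$ norms over $k$ yields
\[
\sqrt{2(1-F)}\le3\rho\|D\|+2(4\Gamma+7)\rho\mu+\sqrt\rho\,\eta.
\]
Insert \eqref{eq:D} and square.
\end{proof}

\subsection{Proof of the two-layer bound}\label{app:two}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
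The block consists of two consecutive layers of $\{0,1\}^m$, so $2\le M\le2^m$. Let $\tau$ be $-1$ on the lower layer and $+1$ on the upper layer. For a subset $S$ of the block, let $\tau^S$ be $\tau$ with its values on $S$ negated. An edge is violated by $\tau^S$ exactly when both endpoints lie in $S$. Let $\pi$ be uniform on the functions $\tau^S$ for which $|S|\le2$ and $S$ is not an edge. These functions are monotone, and there are at most $M^2$ of them.

For a subset $T$ of the block, define
\[
d_T=\bigotimes_{z\in T}\bigl(\ket{\phi_{-\tau(z)}}-\ket{\phi_{\tau(z)}}\bigr)\otimes\bigotimes_{z\notin T}\ket{\phi_{\tau(z)}}.
\]
Expanding the tensor products gives
\[
\ket{\tau^S}=\sum_{T\subseteq S}d_T,\qquad
d_T=\sum_{S\subseteq T}(-1)^{|T\setminus S|}\ket{\tau^S}.
\]
Put $a=2s$, so that $a^2\le2u\le M^{-5}$. Then $\|d_T\|=a^{|T|}$, and for disjoint $T,T'$ we have $\langle d_T|d_{T'}\rangle=(-a^2/2)^{|T|+|T'|}$.

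Let $S_i$ consist of the lower points with $x_i=0$ and the upper points with $x_i=1$. The functions $-\chi_i$, $\chi_i$, $h_+$ and $h_-$ arise from $\tau$ by negating $S_i$, its complement, the lower layer and the upper layer, respectively. Thus $R_i=\sum_T\xi_Td_T$, where
\[
\xi_T=\mathbf 1[T\subseteq S_i]+\mathbf 1[T\cap S_i=\emptyset]
-\mathbf 1[T\subseteq\text{lower layer}]-\mathbf 1[T\subseteq\text{upper layer}].
\]
We have $\xi_T=0$ for $|T|\le1$, and $|\xi_T|\le1$ always. If $T$ is an edge, then $\xi_T$ is $1$ when its direction is $i$ and $0$ otherwise. We divide the nonzero terms into three groups.

\emph{Pairs that are not edges.} Each such $d_T$ is a signed sum of four states from the support of $\pi$. The whole group is therefore a combination $\sum_hc_{ih}\ket h$ with $\sum_h|c_{ih}|\le2M^2$. Since $\pi(h)\ge M^{-2}$, we may take $\Gamma=2M^3$.

\emph{Edges in direction $i$.} These are disjoint, and there are at most $M/2$ of them. The sum of their vectors has squared norm at most
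\[
(M/2)a^4+(M/2)^2a^8/16\le Ma^4.
\]

\emph{Sets of size at least three.} Their contribution has norm at most
\[
\sum_{l\ge3}(Ma)^l/l!\le(Ma)^3\le\sqrt M\,a^2.
\]

Let $V_i$ be the sum of the last two groups. Then $\|V_i\|\le2\sqrt M\,a^2\le4\sqrt M\,u$. Lemma~\ref{lem:local}, with $w=1$, gives
\[
1-F=O\bigl(\rho^2\mu/m^2+\rho^2M^6\mu^2+\rho Mu^2\bigr).
\]
Finally, $M^6\mu=M^7u\le2^{-2m}\le1/m^2$ and $Mu^2=\mu u$.
\end{proof}

\end{document}
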